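\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Oms}{\overline{\Omega}}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\lams}{\overline{\lambda}}
\newcommand{\lami}{\underline{\lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\vec{n}}
\newcommand{\tr}{\operatorname{tr}}

\title[The Neumann eigenvalue: a short proof]{The Neumann eigenvalue of singular fully nonlinear operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Patrizi's theorem that the principal Neumann
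eigenvalue of a singular or degenerate fully nonlinear operator is the
threshold for the maximum principle and has a positive Lipschitz
eigenfunction. The hypotheses are the original ones. One two-point
inequality yields both the Lipschitz estimate and the comparison results,
and the eigenfunction is obtained by a single passage to the limit.
\end{abstract}

\keywords{Singular elliptic operators, Neumann condition, maximum principle,
principal eigenvalue, viscosity solutions.}

\maketitle

\section{Introduction}

The subject of this note is the problem
\begin{equation}\label{main}
\begin{cases}
F(x,Du,D^2u)+b(x)\cdot Du|Du|^\al+(c(x)+\lam)|u|^\al u=g(x)&\text{in }\Om,\\
\langle Du,\nn(x)\rangle=0&\text{on }\partial\Om,
\end{cases}
\end{equation}
understood in the viscosity sense. Here $\Om\subset\R^N$ is a bounded $C^2$
domain with outer unit normal $\nn$, $\al>-1$, $\lam\in\R$, and $b,c,g$ are
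continuous on $\Oms$. The function $F(x,p,X)$ is defined for $x\in\Oms$,
$p\neq0$ and $X$ in the space $S(N)$ of symmetric matrices. It satisfies
\begin{itemize}
\item[(F1)] $F(x,tp,\mu X)=|t|^\al\mu F(x,p,X)$ for $t\ne0$ and $\mu\ge0$;
\item[(F2)] $a|p|^\al\tr Z\le F(x,p,X+Z)-F(x,p,X)\le A|p|^\al\tr Z$ for
$Z\ge0$, with constants $a,A>0$;
\end{itemize}
and two H\"older conditions, (F3) and (F4), recalled in Section 2. The models
are the $p$-Laplacian and $|Du|^\al$ times a Pucci operator.

Berestycki, Nirenberg and Varadhan \cite{bnv} described the principal
eigenvalue of a linear operator by means of positive supersolutions.
Birindelli and Demengel \cite{bd} carried this over to singular operators
with Dirichlet data, and Patrizi \cite{p} to the Neumann problem. As in
\cite{p}, set
\begin{equation}\label{eig}
\lams:=\sup\{\lam\mid \text{\eqref{main} with $g=0$ has a bounded positive
supersolution}\}.
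\end{equation}
Positivity is required in $\Om$, and the value $0$ is allowed on
$\partial\Om$. The main result of \cite{p} (Theorems 4.9 and 5.5 of the arXiv
version) is the following.

\begin{thm}\label{mainthm}
Assume {\rm(F1)--(F4)} and let $g=0$. Then $\lams$ is finite, and:
\begin{itemize}
\item[(a)] if $\lam<\lams$, every upper semicontinuous subsolution of
\eqref{main} is non-positive on $\Oms$;
\item[(b)] if $\lam=\lams$, problem \eqref{main} has a Lipschitz solution
$\phi$ which is positive on $\Oms$.
\end{itemize}
\end{thm}

Since $\phi$ is a subsolution for every $\lam\ge\lams$, the maximum principle
holds exactly when $\lam<\lams$.

We know of no proof in this generality other than the one in \cite{p}. For
$\al=0$ there is an approach through the strong comparison principle
\cite{p2}, a tool which, as noted there, was not available for singular
operators. For Dirichlet problems, a H\"older estimate, a Lipschitz estimate
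and comparison are proved by three successive doubling arguments in
\cite{bdl}, and the recent eigenvalue theory in \cite{hkv} adapts the method
of Birindelli and Demengel.

Our proof uses one result from the theory of viscosity solutions, the theorem
on sums \cite{cil}; everything else is proved here. It is simpler than the
original in four respects.

\begin{enumerate}
\item In \cite{p} the Lipschitz estimate and the maximum principle each need
their own second order computation, their own estimate of a squared Hessian,
and their own quoted matrix lemma. We take both test functions to be functions
of one weighted distance $\rho$. A single computation (Lemma \ref{two}) then
serves both purposes, with no squared Hessian to compute and no matrix lemma
to quote.
\item All comparison results follow in a few lines from one statement
(Proposition \ref{touch}): the right-hand sides are ordered at some maximum
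point of $u-v$. There is no need to produce distinct maximum points in the
doubling argument, or to approximate the optimal multiple of a supersolution.
\item A barrier built from $\rho$ gives the strong minimum principle at
interior and boundary points at once. The Dirichlet comparison theorem is not
needed.
\item The eigenfunction is the limit of normalized solutions of one auxiliary
equation, which has constant sub- and supersolutions. This replaces a monotone
iteration followed by two blow-up arguments.
\end{enumerate}

Several ingredients are borrowed. From \cite{p} we keep the plan of bounding
the gradients in the comparison argument by a Lipschitz estimate, and the
exponential boundary weight, which also appears in \cite{bdalio}. Concave test
functions are due to Ishii and Lions \cite{il}, and inequality \eqref{norm}
below is an elementary form of the matrix estimates in \cite{il,br}. Lemma
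\ref{flat}, and the idea of moving the vertex of the test function in its
proof, come from \cite{bd0,bd,p}. The construction of $\phi$ combines Ishii's
version of Perron's method \cite{i} with the vanishing discount method of
Lions, Papanicolaou and Varadhan \cite{lpv}, applied to $\log u$.

Section 2 fixes the definitions and introduces $\rho$. Section 3 contains the
two-point inequality and the Lipschitz estimate. Part (a) of Theorem
\ref{mainthm} is proved in Section 4 and part (b) in Section 5, where we also
recover the solvability results of \cite{p} for \eqref{main}.

\section{Assumptions and definitions}

Let $\|\cdot\|$ be the operator norm. The remaining hypotheses are that, for
some $C_1,C_2>0$ and $\theta,\nu\in(\frac12,1]$,
\begin{itemize}
\item[(F3)] $|F(x,p,X)-F(y,p,X)|\le C_1|x-y|^\theta|p|^\al\|X\|$;
\item[(F4)] $|F(x,p+p_0,X)-F(x,p,X)|\le C_2|p|^{\al-\nu}|p_0|^\nu\|X\|$
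whenever $|p_0|\le|p|/2$.
\end{itemize}
We assume (F1)--(F4) throughout. The letter $C$ stands for constants depending
only on the \emph{data} $\Om,N,\al,a,A,\theta,\nu,C_1,C_2,|b|_\infty$. We fix
\[
q>\max\Big\{2,\frac{\al+2}{\al+1}\Big\},\qquad
\gamma:=q(\al+1)-(\al+2)>0,\qquad \sigma:=\min\{\theta,\nu\}>\tfrac12 .
\]
Put $L(x,p,X):=F(x,p,X)+b(x)\cdot p|p|^\al$ and
$L[\varphi]:=L(x,D\varphi,D^2\varphi)$. By (F1) and (F2),
\begin{equation}\label{Flip}
F(x,p,0)=0,\qquad |F(x,p,X)-F(x,p,Y)|\le NA|p|^\al\|X-Y\|.
\end{equation}
So $L$ is continuous for $p\ne0$, and $L(x,tp,tX)=t^{1+\al}L(x,p,X)$ for
$t>0$. For $f\in C(\Oms\times\R)$ we consider
\begin{equation}\tag{$P_f$}
L[u]=f(x,u)\ \text{ in }\Om,\qquad \langle Du,\nn\rangle=0\ \text{ on }\partial\Om.
\end{equation}
Neighborhoods, local extrema and semijets are always relative to $\Oms$.

\begin{de}\label{def}
A real-valued $u\in USC(\Oms)$ is a \emph{subsolution} of $(P_f)$ if the
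following hold at each $x\in\Oms$.
\begin{itemize}
\item[(i)] If $\varphi$ is $C^2$ near $x$, $D\varphi(x)\neq0$ and $u-\varphi$
has a local maximum at $x$, then either $L[\varphi](x)\ge f(x,u(x))$, or
$x\in\partial\Om$ and $\langle D\varphi(x),\nn(x)\rangle\le0$.
\item[(ii)] If $x\in\Om$ and $u$ is constant near $x$, then $f(x,u(x))\le0$.
\end{itemize}
\emph{Supersolutions} $v\in LSC(\Oms)$ are defined with local minima and the
three inequalities reversed. A \emph{solution} is both a subsolution and a
supersolution.
\end{de}

For $f(x,s)=g(x)-(c(x)+\lam)|s|^\al s$ this is the definition in \cite{p}; the
condition imposed there on functions constant near a boundary point is void
for the pure Neumann problem. The definition is local, and involves $f$ only
through the values $f(x,u(x))$. We shall use the following facts.

\smallskip
\noindent\emph{Scaling.} If $u$ is a sub- or supersolution for $f$ and $t>0$,
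then $tu$ is one for $t^{1+\al}f(x,s/t)$.

\smallskip
\noindent\emph{Symmetry.} Replacing $u$, $F$, $f$ by $-u$, $-F(x,-p,-X)$,
$-f(x,-s)$ preserves (F1)--(F4) and exchanges sub- and supersolutions.

\smallskip
\noindent\emph{Smooth functions.} If $w$ is $C^2$ and $w-\varphi$ has a local
maximum at $x\in\partial\Om$, then
$\langle D\varphi,\nn\rangle\le\langle Dw,\nn\rangle$ at $x$. In particular a
constant $s$ is a subsolution if $f(\cdot,s)\le0$, and a supersolution if
$f(\cdot,s)\ge0$.

\smallskip
\noindent\emph{Convergence of maxima.} Let $u_k,u$ be upper semicontinuous on
a compact set $V$, and let $z$ be the only maximum point of $u$. Suppose that
\begin{equation}\label{conv}
\begin{gathered}
\limsup u_k(y_k)\le u(y)\ \text{ whenever } y_k\to y,\\
u_k(z_k)\to u(z)\ \text{ for some } z_k\to z.
\end{gathered}
\end{equation}
Then any maximum points $x_k$ of $u_k$ satisfy $x_k\to z$ and
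$u_k(x_k)\to u(z)$. Indeed $u_k(x_k)\ge u_k(z_k)$, so $u\ge u(z)$ at every
limit point of $(x_k)$.

\smallskip
The result we quote is the following case of \cite[Theorem 3.2]{cil}.

\begin{thm}[Theorem on sums]\label{sums}
Let $u\in USC(\Oms)$, $v\in LSC(\Oms)$, and let $u(x)-v(y)-\Psi(x,y)$ have a
local maximum at a point $(x,y)$ near which $\Psi$ is $C^2$. For each $\eps>0$
there are $X,Y\in S(N)$ with $(D_x\Psi,X)\in\overline J^{2,+}u(x)$,
$(-D_y\Psi,Y)\in\overline J^{2,-}v(y)$ and
\[
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\Psi+\eps(D^2\Psi)^2 ,
\]
the derivatives of $\Psi$ being taken at $(x,y)$.
\end{thm}

By continuity of $L$, $f$ and $\nn$, a subsolution satisfies
$L(x,p,X)\ge f(x,u(x))$ for every $(p,X)\in\overline J^{2,+}u(x)$ such that
$p\ne0$ and, if $x\in\partial\Om$, $\langle p,\nn(x)\rangle>0$. The symmetric
statement holds for supersolutions.

We now define the weighted distance. Since $\Om$ has exterior balls of a fixed
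radius $R$,
\begin{equation}\label{ext}
\langle y-x,\nn(x)\rangle\le\frac{|x-y|^2}{2R}\qquad(x\in\partial\Om,\ y\in\Oms).
\end{equation}
Choose $\psi\in C^2(\R^N)$ with $\psi\ge0$ on $\Oms$ and
$\langle D\psi,\nn\rangle>1/(2R)$ on $\partial\Om$; near $\partial\Om$ an
affine function of the signed distance will do. Set
\[
\rho(x,y):=|x-y|\,E(x,y),\qquad E(x,y):=\exp(\psi(x)+\psi(y)).
\]
Then $\rho$ is symmetric and $|x-y|\le\rho\le C|x-y|$ on $\Oms^2$. Fix
$r_0\in(0,1]$ with $r_0|D\psi|\le1/8$ on $\Oms$. For $x,y\in\Oms$ with
$0<r:=|x-y|\le r_0$, write $e:=(x-y)/r$ and
\[
p:=D_x\rho=E\,(e+rD\psi(x)),\qquad p':=-D_y\rho=E\,(e-rD\psi(y)).
\]
Then
\begin{equation}\label{grad}
\tfrac12\le|p|,|p'|\le C,\qquad |p-p'|\le\min\{Cr,|p|/2\},
\end{equation}
and by \eqref{ext} and the choice of $\psi$,
\begin{equation}\label{bdry}
\langle p,\nn(x)\rangle>0\ \text{ if }x\in\partial\Om,\qquad
\langle p',\nn(y)\rangle<0\ \text{ if }y\in\partial\Om.
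\end{equation}
For $\zeta=(\xi,\eta)\in\R^{2N}$ the product rule gives
\begin{align*}
\langle D\rho,\zeta\rangle&=E\langle e,\xi-\eta\rangle+r\langle DE,\zeta\rangle,\\
\langle D^2\rho\,\zeta,\zeta\rangle&=\frac Er\big(|\xi-\eta|^2-\langle e,\xi-\eta\rangle^2\big)
+2\langle e,\xi-\eta\rangle\langle DE,\zeta\rangle+r\langle D^2E\,\zeta,\zeta\rangle .
\end{align*}
Put $Q(\zeta):=|\xi-\eta|^2/r+r|\zeta|^2$. As $2|\xi-\eta||\zeta|\le Q(\zeta)$,
we obtain
\begin{equation}\label{hess}
|\langle D^2\rho\,\zeta,\zeta\rangle|+\frac{\langle D\rho,\zeta\rangle^2}{r}\le CQ(\zeta);
\end{equation}
in particular $\|D_x^2\rho\|\le C/r$. For $\zeta_0=(e,-e)$ the term containing
$1/r$ vanishes, and
\begin{equation}\label{radial}
\langle D^2\rho\,\zeta_0,\zeta_0\rangle\le C,\qquad\langle D\rho,\zeta_0\rangle\ge1.
\end{equation}

\section{The Lipschitz estimate}

In this section $f,h\in C(\Oms\times\R)$, $u$ is a subsolution of $(P_f)$,
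$v$ is a supersolution of $(P_h)$, and $m:=\max_{\Oms}(u-v)$.

\begin{thm}\label{lip}
There is $C_0$ such that
\[
u(x)-v(y)\le m+C_0|x-y|\qquad\text{for all }x,y\in\Oms.
\]
The constant depends only on the data and on upper bounds for
\begin{align*}
M&:=1+\max u-\min v-m,\\
B&:=\sup\{|f(x,u(x))|+|h(y,v(y))|:\ u(x)-v(y)\ge m\}.
\end{align*}
\end{thm}

Note that $M\ge1$. Also $B$ is finite, because $u(x)-v(y)\ge m$ confines
$u(x)$ to $[m+\min v,\max u]$ and $v(y)$ to $[\min v,\max u-m]$. The theorem
rests on the next lemma, which will be used again in Section 4.

\begin{lem}[Two-point inequality]\label{two}
There are $r_1,K_0>0$, depending only on the data, and a bounded function
$\omega\ge0$ with $\omega(0+)=0$, depending only on the data and $b$, with the
following property. Let $\Phi\in C^2([0,\infty))$, and let
$u(x)-v(y)-\Phi(\rho(x,y))$ attain its maximum over $\Oms^2$ at a point
$(x,y)$ with $0<r=|x-y|\le r_1$. Suppose that $\Phi'>0$ and
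$\rho\Phi''\le q\Phi'$ at $\rho=\rho(x,y)$. Then
\begin{equation}\label{weak}
f(x,u(x))-h(y,v(y))\le\omega(r)\,\Phi'(\rho)^{1+\al}.
\end{equation}
If moreover $\Phi''(\rho)\le-K_0\Phi'(\rho)$, then
\begin{equation}\label{strong}
f(x,u(x))-h(y,v(y))\le-\Phi'(\rho)^{1+\al}.
\end{equation}
\end{lem}

\begin{proof}
We take $r_1\le r_0$. Put $P:=\Phi'(\rho)$ and $\kappa:=\Phi''(\rho)/P\le q/r$.
The Hessian of $\Phi\circ\rho$ at $(x,y)$ is $PH$, where
$H:=D^2\rho+\kappa\,D\rho\otimes D\rho$. Apply Theorem \ref{sums} with $\eps$
so small that $\eps P\|H\|^2\le r$, and call the resulting matrices $PX$ and
$PY$. By \eqref{hess}, for all $\zeta=(\xi,\eta)$,
\begin{equation}\label{XY}
\langle X\xi,\xi\rangle-\langle Y\eta,\eta\rangle
\le\langle H\zeta,\zeta\rangle+r|\zeta|^2\le C_3Q(\zeta),
\end{equation}
with $C_3$ depending only on the data. By \eqref{grad} and \eqref{bdry} the
equations apply to the jets $(Pp,PX)$ and $(Pp',PY)$, even at the boundary.
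Hence
\begin{equation}\label{diff}
f(x,u(x))-h(y,v(y))\le P^{1+\al}\big[L(x,p,X)-L(y,p',Y)\big].
\end{equation}

Let $X':=X-C_3rI$, $Y':=Y+C_3rI$ and $T:=\tr(Y'-X')$. Then \eqref{XY} gives
\[
\langle X'\xi,\xi\rangle-\langle Y'\eta,\eta\rangle\le C_3|\xi-\eta|^2/r .
\]
The choice $\xi=\eta$ shows that $Y'-X'\ge0$, so $Y'-X'\le TI$. The choice
$|\eta|=1$, $\xi=(1+t)\eta$ with $t=\pm\sqrt r$ then shows that
$t(2+t)\langle X'\eta,\eta\rangle\le T+C_3$. Both signs are allowed and
$2+t\ge1$, so
\begin{equation}\label{norm}
\sqrt r\,\|X'\|\le T+C_3 .
\end{equation}

By \eqref{grad}, $a|p'|^\al\ge2a_0$ for some $a_0>0$ depending only on the
data. Use \eqref{Flip} to replace $X,Y$ by $X',Y'$, then (F3), (F4) and
\eqref{grad} to replace $(x,p)$ by $(y,p')$, and finally (F2) and
\eqref{norm}:
\begin{align*}
F(x,p,X)-F(y,p',Y)&\le Cr+Cr^\sigma\|X'\|+F(y,p',X')-F(y,p',Y')\\
&\le Cr^{\sigma-1/2}(1+T)-2a_0T .
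\end{align*}
Fix $r_1$ so that $Cr_1^{\sigma-1/2}\le a_0$ for this $C$. By \eqref{grad} the
two drift terms differ by at most $C(r+\omega_b(r))$, where
$\omega_b\le2|b|_\infty$ is the modulus of continuity of $b$. Therefore
\begin{equation}\label{gain}
L(x,p,X)-L(y,p',Y)\le\omega(r)-a_0T,\qquad
\omega(r):=C\big(r^{\sigma-1/2}+\omega_b(r)\big),
\end{equation}
and $\omega\le C$ on $(0,r_1]$. Since $T\ge0$, \eqref{weak} follows from
\eqref{diff}.

If $\kappa\le-K_0$, take $\zeta=(e,-e)$ in the first inequality of \eqref{XY}.
By \eqref{radial},
\[
T\ge\langle(Y-X)e,e\rangle\ge K_0-C .
\]
For $K_0$ large the bound in \eqref{gain} is thus at most $-1$, which gives
\eqref{strong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
Let $\Phi(s):=2M(1-\exp(-Ks))$, where $K\ge\max\{K_0,1/r_1\}$ and
$K^{1+\al}>B$. Suppose that the maximum of $u(x)-v(y)-\Phi(\rho(x,y))$ exceeds
$m$. At a maximum point we have $x\ne y$ and $\Phi(\rho)<M$, that is,
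$\exp(-K\rho)>1/2$. Hence $|x-y|\le\rho<1/K\le r_1$ and $\Phi'(\rho)>MK\ge K$.
As $\Phi''=-K\Phi'$, inequality \eqref{strong} gives $K^{1+\al}\le B$, a
contradiction. So $u(x)-v(y)\le m+\Phi(\rho)\le m+2MK\rho$ on $\Oms^2$.
\end{proof}

Taking $v=u$ and $h=f$ we obtain:

\begin{cor}\label{comp}
A solution $u$ of $(P_f)$ is Lipschitz on $\Oms$, with a constant depending
only on the data and on upper bounds for $|u|$ and $|f(\cdot,u)|$.
\end{cor}

\section{The maximum principle}

We first show that the supersolutions in \eqref{eig} do not vanish on the
boundary, and then compare a subsolution with a multiple of one of them.

\subsection{The strong minimum principle}

\begin{prop}\label{smp}
Let $v\ge0$ be a supersolution of $(P_h)$, where $h(x,s)\le\Lambda s^{1+\al}$
for $s\ge0$ and some $\Lambda\ge0$. Then $v\equiv0$ or $v>0$ on $\Oms$.
\end{prop}

\begin{proof}
Otherwise the closed set $\{v=0\}$ is not open in the connected set $\Oms$.
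So there are $x_0,z\in\Oms$ with $v(x_0)=0<v(z)$ and $\rho(x_0,z)\le r_0$.
Choose $\eps\in(0,1)$ with $v\ge\eps$ on $B(z,\eps)\cap\Oms$. For $K>0$ let
$w:=\eps\exp(-K\rho(\cdot,z))$, and let $x$ minimize $v-w$ over $\Oms$. Then
$v(x)-w(x)\le-w(x_0)<0$. This gives $v(x)<w(x)\le\eps$ and $w(x)\ge w(x_0)$,
whence $\eps\le|x-z|\le\rho(x,z)\le r_0$.

With $p=D_x\rho(x,z)$ we have, at $x$,
\[
Dw=-Kw\,p,\qquad D^2w=Kw\,(Kp\otimes p-D_x^2\rho).
\]
By \eqref{grad} and \eqref{bdry} the equation applies to the test function
$w$. Using (F2), \eqref{Flip} and $\|D_x^2\rho\|\le C/\eps$, we get
\[
(Kw)^{1+\al}\big(a|p|^{\al+2}K-C/\eps\big)\le L[w](x)\le h(x,v(x))\le\Lambda w^{1+\al}.
\]
Since $|p|\ge1/2$, this fails for large $K$.
\end{proof}

\subsection{Comparison at a maximum point}

\begin{prop}\label{touch}
Let $u$ be a subsolution of $(P_f)$ and $v$ a supersolution of $(P_h)$. Then
$u-v$ has a maximum point $z\in\Oms$ at which
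\[
f(z,u(z))\le h(z,v(z)).
\]
\end{prop}

To handle vanishing gradients we need one lemma, whose proof is given at the
end of the section. For $z\in\Oms$ let $\chi_z:=\rho(\cdot,z)^q$. This
function is $C^2$ because $q>2$.

\begin{lem}\label{flat}
Let $u$ be a subsolution of $(P_f)$ near $x\in\Oms$, and let $j>0$. If
$|x-z|\le r_0$ and $u-j\chi_z$ has a local maximum at $x$, then
\[
f(x,u(x))\le Cj^{1+\al}|x-z|^\gamma .
\]
In particular $f(x,u(x))\le0$ if $x=z$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{touch}]
Let $m:=\max(u-v)$, let $(x_j,y_j)$ maximize $u(x)-v(y)-j\rho(x,y)^q$ over
$\Oms^2$, and put $\rho_j:=\rho(x_j,y_j)$. By Theorem \ref{lip},
\[
m+j\rho_j^q\le u(x_j)-v(y_j)\le m+C_0\rho_j .
\]
Thus $j\rho_j^{q-1}\le C_0$, $\rho_j\to0$ and $u(x_j)-v(y_j)\to m$. Along a
subsequence $x_j$ and $y_j$ tend to some $z$. By semicontinuity,
$u(z)-v(z)=m$, $u(x_j)\to u(z)$ and $v(y_j)\to v(z)$.

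If $x_j\ne y_j$ and $j$ is large, \eqref{weak} with $\Phi(s)=js^q$ gives
\[
f(x_j,u(x_j))-h(y_j,v(y_j))\le\omega(|x_j-y_j|)\,(qC_0)^{1+\al}.
\]
If $x_j=y_j$, this point maximizes $u-j\chi_{x_j}$ and minimizes
$v+j\chi_{x_j}$. Lemma \ref{flat} and symmetry then give
$f(x_j,u(x_j))\le0\le h(y_j,v(y_j))$. Now let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}{\rm(a)}]
By \eqref{eig} there are $\tau>\lam$ and a supersolution $v$ of \eqref{main},
with $g=0$ and $\tau$ in place of $\lam$, which is positive in $\Om$. By
Proposition \ref{smp} it is positive on $\Oms$. Suppose that a subsolution $u$
is positive somewhere. The upper semicontinuous function $u^+/v$ has a maximum
$t>0$, and $\max(u-tv)=0$. Since $tv$ is a supersolution of the same problem
as $v$, Proposition \ref{touch} provides $z$ with $u(z)=tv(z)>0$ and
\[
-(c(z)+\lam)\,u(z)^{1+\al}\le-(c(z)+\tau)\,u(z)^{1+\al}.
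\]
This contradicts $\tau>\lam$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flat}]
First let $r=|x-z|>0$. By \eqref{grad} and \eqref{hess}, $|D\chi_z(x)|$ is
comparable to $r^{q-1}$ and $\|D^2\chi_z(x)\|\le Cr^{q-2}$. By \eqref{bdry}
the equation applies to $j\chi_z$, and \eqref{Flip} yields
$f(x,u(x))\le L[j\chi_z](x)\le Cj^{1+\al}r^\gamma$.

Now let $x=z$, and suppose that $f(z,u(z))>0$. After increasing $j$, we may
assume that $z$ is the only maximum point of $u-j\chi_z$ in a small compact
neighborhood $V$ of $z$. For $y\in V$ let $x_y$ maximize $u-j\chi_y$ over $V$.
By the convergence of maxima, $x_y\to z$ and $u(x_y)\to u(z)$ as $y\to z$. So
for all $y$ in an open neighborhood $W\subset V$ of $z$, the point $x_y$ is a
local maximum and
\begin{equation}\label{bad}
f(x_y,u(x_y))>Cj^{1+\al}|x_y-y|^\gamma,
\end{equation}
where $C$ is the constant just obtained. The first case forces $x_y=y$. Hence
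$|u(y')-u(y)|\le j\rho(y',y)^q$ for $y,y'\in W$. As $q>1$, $u$ is locally
constant in $W\cap\Om$. Definition \ref{def}(ii) gives $f(y,u(y))\le0$ there,
contrary to \eqref{bad}.
\end{proof}

\section{Existence results}

Stability and Perron's method are standard, but locally constant functions
need separate attention in Definition \ref{def}, so we include the proofs.

\begin{lem}\label{stab}
Let $u_k$ be subsolutions of $(P_{f_k})$ in a fixed neighborhood of
$z\in\Oms$, and let $f_k\to f$ locally uniformly. If $u$ is upper
semicontinuous and \eqref{conv} holds in this neighborhood, then $u$ satisfies
the subsolution conditions for $(P_f)$ at $z$.
\end{lem}

\begin{proof}
If $u-\varphi$ has a strict local maximum at $z$, then $u_k-\varphi$ has local
maxima $x_k\to z$ with $u_k(x_k)\to u(z)$. For (i), make the maximum strict by
adding $|x-z|^4$ to $\varphi$. We may assume
$\langle D\varphi(z),\nn(z)\rangle>0$ if $z\in\partial\Om$. Then
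$L[\varphi](x_k)\ge f_k(x_k,u_k(x_k))$ for large $k$, and we pass to the
limit. For (ii), take $\varphi=\chi_z$. Lemma \ref{flat} gives
$f_k(x_k,u_k(x_k))\le C|x_k-z|^\gamma\to0$.
\end{proof}

In particular, uniform limits of solutions are solutions. Also, if a nonempty
family of subsolutions is bounded above, the upper semicontinuous envelope of
its supremum is a subsolution.

\begin{prop}\label{perron}
Let $s_-\le s_+$ be constants with $f(\cdot,s_-)\le0\le f(\cdot,s_+)$. Suppose
that, among functions with values in $[s_-,s_+]$, every subsolution of $(P_f)$
lies below every supersolution. Then $(P_f)$ has a solution with values in
$[s_-,s_+]$.
\end{prop}

\begin{proof}
Let $u$ be the supremum of all subsolutions with values in $[s_-,s_+]$; the
constant $s_-$ is one of them. By Lemma \ref{stab} the upper envelope of $u$
is another, so it equals $u$. It suffices to show that the lower envelope
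$u_*$ is a supersolution, for then $u\le u_*$, and $u=u_*$ is a solution.

Suppose this fails at $z$. Then there is a $C^2$ function $\varphi$, with
$\varphi\le u_*$ near $z$ and $\varphi(z)=u_*(z)$, such that either
\begin{itemize}
\item[(1)] $D\varphi(z)\ne0$, $L[\varphi](z)>f(z,\varphi(z))$, and
$\langle D\varphi(z),\nn(z)\rangle<0$ if $z\in\partial\Om$; or
\item[(2)] $z\in\Om$, $\varphi$ is constant and $f(z,\varphi(z))<0$.
\end{itemize}
As $s_+$ is a supersolution, $\varphi(z)<s_+$. Put
$w:=\varphi+\delta-|x-z|^q$ and $U:=B(z,\ell)\cap\Oms$, with
$0<\delta<(\ell/2)^q$. For small $\ell$ we have $w<s_+$ in $U$, and $w$ is a
subsolution there. In case (1) this holds because the strict inequalities
persist. In case (2) it holds because $|L[w]|\le C|x-z|^\gamma$ for $x\neq z$,
while at $z$ the definition imposes nothing on $w$.

For $\ell/2\le|x-z|<\ell$ we have $w<\varphi\le u$. So the function equal to
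$\max\{u,w\}$ in $U$ and to $u$ elsewhere is a subsolution with values in
$[s_-,s_+]$. By maximality $w\le u$ in $U$, whence $w(z)\le u_*(z)$. But
$w(z)=u_*(z)+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}{\rm(b)}]
For $0<\delta\le1$ let
\[
f_\delta(x,s):=s^{1+\al}\big(\delta\log s-c(x)\big)\quad(s>0),\qquad
f_\delta(x,s):=0\quad(s\le0).
\]
The constants $s_\pm:=\exp(\pm|c|_\infty/\delta)$ satisfy
$f_\delta(\cdot,s_-)\le0\le f_\delta(\cdot,s_+)$. Let $u$ be a subsolution and
$v$ a supersolution with values in $[s_-,s_+]$, and put $t:=\max(u/v)$. Then
$\max(u-tv)=0$, and $tv$ is a supersolution for the right-hand side
$s^{1+\al}(\delta\log(s/t)-c(x))$. Proposition \ref{touch} gives a point $z$
with $\log u(z)\le\log(u(z)/t)$. So $t\le1$, that is, $u\le v$. By Proposition
\ref{perron}, $(P_{f_\delta})$ has a solution $u_\delta$ with values in
$[s_-,s_+]$.

Set $\phi_\delta:=u_\delta/\max u_\delta$ and
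$\mu_\delta:=-\delta\log\max u_\delta$. Then $|\mu_\delta|\le|c|_\infty$,
$0<\phi_\delta\le1$, and $\phi_\delta$ solves the Neumann problem for
\[
L[\phi_\delta]=-(c+\mu_\delta)\,\phi_\delta^{1+\al}
+\delta\,\phi_\delta^{1+\al}\log\phi_\delta .
\]
The function $s^{1+\al}\log s$ is bounded on $(0,1]$. By Corollary \ref{comp}
the $\phi_\delta$ are therefore uniformly Lipschitz. Along a sequence
$\delta\to0$ we have $\mu_\delta\to\mu$ and $\phi_\delta\to\phi$ uniformly,
where $\phi\ge0$ is Lipschitz and $\max\phi=1$. By Lemma \ref{stab}, $\phi$
solves \eqref{main} with $\lam=\mu$ and $g=0$. By Proposition \ref{smp},
$\phi>0$ on $\Oms$.

Now $\mu\le\lams$ by \eqref{eig}, and $\mu<\lams$ is excluded by part (a).
Hence $\lams=\mu$, and in particular $\lams$ is finite.
\end{proof}

This completes the proof of Theorem \ref{mainthm}.

\begin{rem}
Let $\lami$ be defined as in \eqref{eig}, with negative subsolutions in place
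of positive supersolutions. By symmetry, the minimum principle holds for
$\lam<\lami$, and $\lami$ has a Lipschitz eigenfunction $\phi^-<0$ on $\Oms$.
\end{rem}

With the eigenfunctions available as barriers, the monotone iteration of
\cite{bd,p} gives the solvability of \eqref{main} directly.

\begin{thm}
Problem \eqref{main} has a solution if $\lam<\min\{\lams,\lami\}$. It has a
positive solution if $\lam<\lams$, $g\le0$ and $g\not\equiv0$, and the
positive solution is unique if $g<0$ on $\Oms$.
\end{thm}

\begin{proof}
For large $t$, $t\phi$ is a supersolution of \eqref{main}. As a subsolution
$u_0\le t\phi$ take $t\phi^-$ in the first case and $0$ in the second. Write
$J(s):=|s|^\al s$, fix $\Lambda>|c+\lam|_\infty$, and let $u_{k+1}$ solve
$(P_{f_k})$ with
\[
f_k(x,s):=\Lambda J(s)+g(x)-(\Lambda+c(x)+\lam)J(u_k(x)).
\]
Since $f_k$ is strictly increasing in $s$, Proposition \ref{touch} gives
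comparison for this problem, and Proposition \ref{perron} applies with
$s_+=-s_-$ large. By induction, $u_k$ is a subsolution and $t\phi$ a
supersolution of $(P_{f_k})$, and $u_k\le u_{k+1}\le t\phi$. By Corollary
\ref{comp} and Lemma \ref{stab}, $u_k$ converges uniformly to a solution $u$
of \eqref{main}. In the second case $u\ge0$ and $u\not\equiv0$, so $u>0$ by
Proposition \ref{smp}.

Finally let $g<0$, let $u,v$ be positive solutions, and put $t:=\max(u/v)$.
Proposition \ref{touch} applied to $u$ and $tv$ gives $g(z)\le t^{1+\al}g(z)$
for some $z$, so $t\le1$. Exchanging $u$ and $v$ shows that $u=v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bdalio} G. Barles and F. Da Lio, \emph{Local $C^{0,\alpha}$ estimates
for viscosity solutions of Neumann-type boundary value problems},
J. Differential Equations 225 (2006), 202--241.

\bibitem{br} G. Barles and M. Ramaswamy, \emph{Sufficient structure conditions
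for uniqueness of viscosity solutions of semilinear and quasilinear equations},
NoDEA 12 (2005), 203--217.

\bibitem{bnv} H. Berestycki, L. Nirenberg and S. R. S. Varadhan, \emph{The
principal eigenvalue and maximum principle for second-order elliptic operators
in general domains}, Comm. Pure Appl. Math. 47 (1994), 47--92.

\bibitem{bd0} I. Birindelli and F. Demengel, \emph{Comparison principle and
Liouville type results for singular fully nonlinear operators}, Ann. Fac. Sci.
Toulouse Math. 13 (2004), 261--287.

\bibitem{bd} I. Birindelli and F. Demengel, \emph{Eigenvalue, maximum principle
and regularity for fully non linear homogeneous operators}, Commun. Pure Appl.
Anal. 6 (2007), 335--366.

\bibitem{bdl} I. Birindelli, F. Demengel and F. Leoni, \emph{Dirichlet problems
for fully nonlinear equations with ``subquadratic'' Hamiltonians},
arXiv:1803.06270.

\bibitem{cil} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to
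viscosity solutions of second order partial differential equations}, Bull.
Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{hkv} T.-H. Huynh, T.-D. Khuu and H.-H. Vo, \emph{Harnack theory and
rigidity for singular and degenerate fully nonlinear elliptic equations with
Hamiltonians}, arXiv:2608.09317.

\bibitem{i} H. Ishii, \emph{Perron's method for Hamilton--Jacobi equations},
Duke Math. J. 55 (1987), 369--384.

\bibitem{il} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully
nonlinear second-order elliptic partial differential equations},
J. Differential Equations 83 (1990), 26--78.

\bibitem{lpv} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan,
\emph{Homogenization of Hamilton--Jacobi equations}, unpublished manuscript,
1987.

\bibitem{p} S. Patrizi, \emph{The Neumann problem for singular fully nonlinear
operators}, J. Math. Pures Appl. 90 (2008), 286--311; arXiv:0712.0731.

\bibitem{p2} S. Patrizi, \emph{Principal eigenvalues for Isaacs operators with
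Neumann boundary conditions}, NoDEA 16 (2009), 79--107; arXiv:0802.0452.

\end{thebibliography}

\end{document}
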